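\documentclass[a4paper,11pt]{article}
\usepackage[height=23cm,width=17cm,hmarginratio={1:1}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\tg}{\widetilde{\mathfrak{g}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Frac}{Frac}

\newtheorem{theorem}{Theorem}[section]
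\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Generalized Drinfeld--Sokolov hierarchies and\\ Toda-type lattice hierarchies of arbitrary Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study continuous and lattice hierarchies attached to an arbitrary Heisenberg subalgebra of a twisted or untwisted loop algebra, with tau-functions defined by matrix resolvents. We show that exchanging the space variables of two such hierarchies is a birational equivalence if and only if two Levi subalgebras coincide. We also extend to arbitrary Lie type the theorem of Fu, Yang and Zuo relating the bigraded Toda hierarchy of $(M,1)$-type to the constrained KP hierarchy. On the integer lattice their correspondence is invertible only for $M=1$, and the exact partner of this Toda lattice is a quotient of the vector NLS hierarchy.
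\end{abstract}

\section{Introduction}\label{sec1}

The matrix-resolvent method \cite{BDY21,DY17} expresses logarithmic derivatives of tau-functions through matrices that commute with the Lax operator. Fu, Yang and Zuo \cite{FYZ} applied it to the constrained KP hierarchy \cite{C92} and the bigraded Toda hierarchy of $(M,1)$-type \cite{C06}. Both have the form
\begin{equation}\label{scalar}
\frac{\p L}{\p t_j}=\bigl[(L^{j/M})_+,L\bigr],\qquad j\ge1,
\end{equation}
where $L$ is, respectively,
\begin{equation}\label{twoL}
L_{\rm cKP}=\p_X^M+\sum_{j=0}^{M-2}v_j\p_X^j+q\,\p_X^{-1}r,\qquad
L_{\rm Toda}=\T^M+\sum_{j=-1}^{M-1}u_j\T^j .
\end{equation}
They proved that every solution of the second hierarchy gives a solution of the first with the same tau-function; for $M=1$ see \cite{CDZ04,FY22}. In their theorem $\T=e^{\epsilon\p_x}$ and the solutions are formal series in $\epsilon$, because the flows contain $(1+\T+\dots+\T^{M-1})^{-1}$. (We absorb $\epsilon$ into $\p_X$ and $\p/\p t_j$.) Here we extend this theorem to arbitrary Lie type. We also determine when such a correspondence is an equivalence on the integer lattice, where no expansion in $\epsilon$ is available.

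Let $G\subset GL_d(\C)$ be a connected reductive group and $H$ a maximal torus, with Lie algebras $\fg,\fh$ and root system $\Phi$. Fix an automorphism $\sigma$ of $G$ with $\sigma^m=1$ and $\sigma(H)=H$, and put $\zeta=e^{2\pi i/m}$. For a commutative $\C$-algebra $\R$, usually omitted from the notation, let
\[
\G(\R)=\bigl\{g\in G\bigl(\R((z^{-1}))\bigr)\bigm| g(\zeta z)=\sigma(g(z))\bigr\}.
\]
Its Lie algebra $\tg$ is graded by the power of $z$, which we call the {\it degree}. The $\fh$-valued loops form a Heisenberg subalgebra. Its type is the class of $\sigma$ in ${\rm Aut}\,\Phi$, and every class occurs (cf.~\cite{KP85}). We denote its positive part by $\HH=\tg(\C)\cap z\fh[z]$.

We identify cocharacters with elements of $\fg$. Fix a $\sigma$-invariant cocharacter $\rho$ of $G$, not necessarily of $H$. The eigenvalues of $D=z\p_z+\ad\rho$ define a second gradation. Following \cite{GHM}, we assume that elements of $\tg$ of degree $\ge0$ (resp.\ $\le0$) have $D$-degree $\ge0$ (resp.\ $\le0$). The choice $\rho=0$ is always possible. The conjugation $g\mapsto\hat g=z^\rho gz^{-\rho}$ turns $D$ into $z\p_z$. Define subgroups of $\G$ by
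\[
U=\{g=I+O(z^{-1})\},\quad U'=\{\hat g=I+O(z^{-1})\},\quad \Gamma=\{\hat g\in G(\R[z])\},\quad N=\Gamma\cap U,
\]
with Lie algebras $\fu,\fu',\fw,\fn$. Then $\tg=\fw\oplus\fu'$, and we write $y=y_++y_-$ accordingly. The algebra $\fn$ is the part of $\fu$ of $D$-degree zero. It is finite-dimensional, and $U=N\ltimes U'$.

A {\it continuous direction} is an element $p\in\HH$. A {\it lattice direction} is an element $\gamma=\gamma_0z^\nu\in\G(\C)$, with $\gamma_0\in H$ and $\nu$ a cocharacter of $H$, such that $U\gamma U$ meets $\Gamma$. The last condition is automatic if $G$ is simple and simply connected (Remark~\ref{exist}). The corresponding spaces of Lax matrices are
\begin{equation}
\OO_p=\fw\cap(\Ad_Up+\fu),\qquad \OO_\gamma=\Gamma\cap U\gamma U.
\end{equation}
For $\xi=p$ put $\delta_\alpha=\deg\alpha(p)$, with $\delta_\alpha=0$ if $\alpha(p)=0$. For $\xi=\gamma$ put $\delta_\alpha=\max(0,\alpha(\nu))$. Define
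\begin{equation}
\fm(\xi)=\fh\oplus\bigoplus_{\delta_\alpha=\delta_{-\alpha}=0}\fg_\alpha,\qquad
\kappa(\xi)=\frac1m\sum_{\alpha\in\Phi}\delta_\alpha .
\end{equation}
Thus $\fm(\xi)$ is the centralizer of $p$ or of $\nu$ in $\fg$, and it is a $\sigma$-stable Levi subalgebra containing $\fh$. For any such subalgebra $\fm$, let $\fu_\fm$ be the $\fm$-valued part of $\fu$ and let $U_\fm=\exp\fu_\fm$.

\begin{lemma}\label{cells}
We have $\OO_p\cong N\times\C^{\kappa(p)}$. The space $\OO_\gamma$ is the product of $N$ and a nonempty principal open subset of $\C^{\kappa(\gamma)}$.
\end{lemma}

This is proved in Appendix~\ref{appA}. The {\it Lax operators} in the two kinds of directions are
\[
\p_X-V,\quad V\in\OO_p(\R[[X]]),\qquad\qquad \T-A,\quad A=(A_k)_{k\in\Z}\in\OO_\gamma(\R)^{\Z},
\]
where $\T$ shifts $k$ by one. Functions $n$ with values in $N$ act by the gauge transformations $V\mapsto nVn^{-1}+n_Xn^{-1}$ and $A\mapsto\T(n)An^{-1}$. Let $\A_p$ be the algebra of gauge invariant differential polynomials in the coordinates on $\OO_p$. Let $\A_\gamma$ be the algebra of gauge invariant polynomials in the shifts of regular functions on $\OO_\gamma$. We call $\kappa(\xi)$ the {\it number of fields}.

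\begin{lemma}\label{dress}
1. For every Lax operator $\p_X-V$ there is $g\in U(\R[[X]])$ with $\p_X-V=g(\p_X-p)g^{-1}$. It is unique up to $g\mapsto gu$, $u\in U_{\fm(p)}(\R)$.

2. For every Lax operator $\T-A$ there is $g=(g_k)\in U(\R)^\Z$ with $A_k=g_{k+1}\gamma g_k^{-1}$. It is unique up to $g_k\mapsto g_k\gamma^ku\gamma^{-k}$, $u\in U_{\fm(\gamma)}(\R)$.
\end{lemma}

We call $g$ a {\it dressing}, and write $g_0$ for its value at $X=0$ or at $k=0$. Let $\HH_\xi$ be the space of elements of $\HH$ that commute with $\fm(\xi)$. For $h\in\HH_\xi$ the {\it matrix resolvent} $R_h=ghg^{-1}$ does not depend on the choice of dressing. The {\it hierarchy in the direction $\xi$} consists of the flows
\begin{equation}\label{flows}
\p_hV=\p_X(R_h)_++[(R_h)_+,V],\qquad\text{resp.}\qquad \p_hA=\T\bigl((R_h)_+\bigr)A-A(R_h)_+,\qquad h\in\HH_\xi .
\end{equation}
For homogeneous regular $p$ this is the generalized Drinfeld--Sokolov construction \cite{DS85,GHM}.

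Let $\B$ be the algebra of polynomial functions on $U$ that are invariant under left multiplication by $N$. Let $\B_\fm\subset\B$ consist of those that are also invariant under right multiplication by $U_\fm$. To a lattice direction we attach in Section~\ref{sec3} nonzero determinants $\Delta_k\in\B_{\fm(\gamma)}$, $k\in\Z$. We write $[\Delta^{-1}]$ for the localization at all of them.

\begin{prop}\label{invariants}
Evaluation at $g_0$ gives isomorphisms
\begin{equation}\label{iso}
\B_{\fm(p)}\cong\A_p,\qquad \B_{\fm(\gamma)}[\Delta^{-1}]\cong\A_\gamma .
\end{equation}
The flows \eqref{flows} are well defined and correspond to the commuting derivations of $\B$ given by
\begin{equation}\label{univ}
\p_hg=-(ghg^{-1})_-\,g,\qquad h\in\HH .
\end{equation}
The derivation $\p_X$ corresponds to $\p_p$.
\end{prop}

From now on we regard all the algebras $\A_\xi$ as subalgebras of the field $\Frac\B$. Passing from one of them to another is the exchange of space variables considered in \cite{CDZ04,FYZ}.

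Let $\langle a,b\rangle$ be $1/m$ times the coefficient of $z^0$ in $\tr(ab)$. Define the {\it tau-structure} by
\begin{equation}\label{Omega}
\Omega_{h,h'}=\bigl\langle D(R_h)_+,R_{h'}\bigr\rangle\in\B_\fh,\qquad h,h'\in\HH .
\end{equation}
It belongs to $\A_\xi$ when $h,h'\in\HH_\xi$.

\begin{lemma}\label{taulemma}
The expressions $\Omega_{h,h'}$ and $\p_{h''}\Omega_{h,h'}$ are symmetric in all their indices. After rescaling the $\Delta_k$ by constants, we have $\Delta_0=1$ and
\begin{equation}\label{taudisc}
\p_h\p_{h'}\log\Delta_k=m(\T^k-1)\Omega_{h,h'},\qquad \Delta_{k+1}=\Delta_k\,\T^k(\Delta_1).
\end{equation}
\end{lemma}

Choose a basis $h_i$ of $\HH_\xi$, with times $t_i$. By a {\it solution} we mean a homomorphism from $\A_\xi$ to an algebra of functions or formal power series in the times that takes $\p_{h_i}$ to $\p/\p t_i$. In the lattice case, the value of $f$ at the site $k$ is the image of $\T^kf$. By Lemma~\ref{taulemma}, a solution has, locally in the times, a {\it tau-function} defined by
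\begin{equation}\label{tau}
\frac{\p^2\log\tau}{\p t_i\p t_j}=\Omega_{h_i,h_j},\qquad\text{together with }\ \Bigl(\frac{\T\tau}{\tau}\Bigr)^m=\Delta_1\ \text{ in the lattice case.}
\end{equation}

Several ingredients of this construction are known. The first isomorphism in \eqref{iso} is due to Feigin, Enriquez and Frenkel \cite{FF95,EF97} for the principal Heisenberg subalgebra, and to Ben-Zvi and Frenkel \cite{BF01} for strongly regular $p$. We follow their double coset point of view. A difference analogue of it is indicated in \cite{BF01}; see also \cite{EFe95} for the lattice sine-Gordon system. Bergvelt and ten Kroode \cite{BK88,BK95} obtained Toda-type equations from translations in Heisenberg subgroups of type $A$. Toda shifts appear as B\"acklund transformations of KP reductions in \cite{ANPZ}. The determinants $\Delta_k$ are of Segal--Wilson type \cite{SW85,CW15}.

The correspondence of \cite{FYZ}, obtained in another form in \cite{CLPS}, has been developed in several ways. Liu, Wang and Zhang \cite{LWZ} relate the Dubrovin--Zhang hierarchies of Legendre-equivalent Frobenius manifolds, as formal series in $\epsilon$. Alexandrov, Huang and Yang \cite{AHY} extend the matrix-resolvent method to all bigraded Toda hierarchies and show that their tau-functions give KP tau-functions. Carlet, van de Leur and Shadrin \cite{CLS} derive multigraded Toda and generalized constrained KP equations for genus zero Hurwitz Frobenius manifolds. The last two works concern type $A$. Our first theorem holds in every type, uses no expansion in $\epsilon$, and gives a necessary and sufficient condition.

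\begin{theorem}\label{main1}
For any two directions $\xi,\eta$ we have
\begin{equation}\label{criterion}
\Frac\A_\eta\subset\Frac\A_\xi\quad\Longleftrightarrow\quad \fm(\xi)\subset\fm(\eta).
\end{equation}
Let $p$ be a continuous direction and $\gamma$ a lattice direction with $\fm(p)\subset\fm(\gamma)$.

1. The $\Delta_k$ are differential polynomials, $\A_\gamma\subset\A_p[\Delta^{-1}]$, and $\T$ extends to an automorphism of $\A_p[\Delta^{-1}]$ that commutes with all flows of the continuous hierarchy.

2. A solution of the continuous hierarchy on which all $\Delta_k$ are invertible gives a solution of the lattice hierarchy. If $\tau$ is a tau-function of the former, then $\tau_k=\Delta_k^{1/m}\tau$ is a tau-function of the latter, and each $\tau_k$ is again a tau-function for the continuous hierarchy. Every power series solution of the lattice hierarchy with initial value in $\OO_\gamma(\C)^\Z$ arises in this way.

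3. If $\fm(p)=\fm(\gamma)$, then $\A_\gamma=\A_p[\Delta^{-1}]$, with the same flows and tau-structure, so the correspondence of solutions is bijective. Every $\gamma$ has such a partner, namely $p=\nu z^m$.

4. If $\fm(p)\ne\fm(\gamma)$, then the field $\Frac\A_p$ is not generated by $\A_\gamma$ and the shifts of finitely many further elements.
\end{theorem}

The lattice flows with $h\notin\HH_\gamma$, such as the fractional flows in \eqref{scalar}, are nonlocal. The second theorem includes them, in the setting of \cite{FYZ}. Let $h_i$ now be a basis of all of $\HH$, and let $\R$ carry an automorphism $\T$ and derivations $\p_i$, all commuting. Call $\gamma$ {\it nonresonant} if $\T-\alpha(\gamma_0)$ is bijective on $\R$ for every root $\alpha$ of $\fm(\gamma)$. For formal series in $\epsilon$ and $\T=e^{\epsilon\p_x}$, this means $\alpha(\gamma_0)\neq1$.

\begin{theorem}\label{main2}
Let $\gamma$ be nonresonant and $A\in\OO_\gamma(\R)$. There is $g\in U(\R)$, unique up to right multiplication by $U_\fh(\R)$, such that $\T(g)^{-1}Ag\in\gamma U_\fh(\R)$. Thus $R_h=ghg^{-1}$ is defined for all $h\in\HH$. Suppose that
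\begin{equation}\label{full}
\p_iA=\T(V_i)A-AV_i\qquad\text{for some } V_i\in(R_{h_i})_++\fn(\R).
\end{equation}
Then, for every $p=\sum c_ih_i$, the gauge invariants of the Lax operator $\sum c_i(\p_i-V_i)$ solve the hierarchy in the direction $p$. A tau-function of $A$, defined by \eqref{tau} for all $h_i$, is a tau-function of this solution.
\end{theorem}

For the operators \eqref{twoL} these results read as follows.

\begin{cor}\label{corM}
The two hierarchies \eqref{scalar}, with $u_{-1}=q/\T^{-1}(q)$, correspond to two directions for $G=GL_{M+1}$.

1. Theorem~\ref{main2}, with Remark~\ref{equiv}, gives the theorem of \cite{FYZ}.

2. On the integer lattice, all shifts of $q,u_0,\dots,u_{M-1}$ are rational functions of $q,r,v_j$ and their $X$-derivatives. The converse holds only for $M=1$. For $M\ge2$ it cannot be restored by adding finitely many lattice fields.

3. For every $M$, the Toda lattice with its local flows $t_M,t_{2M},\dots$ is equivalent, in the sense of Theorem~\ref{main1}.3, to the vector NLS hierarchy with Lax operator
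\begin{equation}\label{vnls}
\frac{\p}{\p t_M}-\begin{pmatrix}\lambda I_M&-a\\ b^T&0\end{pmatrix},\qquad a,b\in\C^M,
\end{equation}
taken modulo $(a,b^T)\mapsto(na,b^Tn^{-1})$ for constant lower unitriangular matrices $n$.
\end{cor}

For example, when $M=2$ the equivalence in part 3 is given, with $'=\p/\p t_2$, by
\begin{equation}\label{M2}
q=a_1,\quad u_{-1}=a_1b_2,\quad u_0=\frac{a_1'}{a_1},\quad
\T^{-1}(u_1)=\frac{a_2}{a_1}+\frac{b_1}{b_2},\quad \T(u_{-1})=\Bigl(\frac{a_2}{a_1}\Bigr)'.
\end{equation}
Examples of types $C$, $D$ and $E$ are given at the end of Section~\ref{sec4}. We do not treat logarithmic flows, and we do not identify the general hierarchies with Dubrovin--Zhang hierarchies of Frobenius manifolds.

Sections~\ref{sec2} and~\ref{sec3} prove Lemma~\ref{dress}, Proposition~\ref{invariants} and Lemma~\ref{taulemma} for continuous and for lattice directions, respectively. Section~\ref{sec4} contains the proofs of the two theorems and of the corollary.

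\section{Matrix resolvents and tau-functions for the continuous hierarchies}\label{sec2}

We use two facts throughout. First, if $\fu$ is a direct sum of closed graded subspaces $\mathfrak a_1,\mathfrak a_2$, then
\begin{equation}\label{factor}
\mathfrak a_1\times\mathfrak a_2\to U,\qquad (y_1,y_2)\mapsto e^{y_1}e^{y_2}
\end{equation}
is bijective over every $\R$, as one sees degree by degree. Second, by Lemma~\ref{cells} the Lax operators are the $\R$-points of an affine scheme. By Yoneda's lemma, any rule that assigns an element of $\R$ to each Lax operator over $\R$, naturally in $\R$, is then a regular function. The same applies to $U$.

\subsection{Matrix resolvents in a continuous direction}

\begin{lemma}\label{commute}
The derivations \eqref{univ} commute and preserve $\B$. If $h$ commutes with $\fm$, then $\p_h$ preserves $\B_\fm$.
\end{lemma}
\begin{proof}
Put $R=ghg^{-1}$ and $R'=gh'g^{-1}$. Then $\p_hR'=-[R_-,R']$, so
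\[
([\p_h,\p_{h'}]g)\,g^{-1}=\bigl([R_-,R']+[R,R'_-]-[R_-,R'_-]\bigr)_-=\bigl([R,R']-[R_+,R'_+]\bigr)_-=0 .
\]
Conjugation by $N$ preserves the $D$-degree, so the vector field \eqref{univ} is invariant under left multiplication by $N$. It is also invariant under right multiplication by elements commuting with $h$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{dress}.1]
We adapt the recursion of \cite{DS85}. Write $\fm=\fm(p)$. By the definition of $\OO_p$, a conjugation by $U(\R[[X]])$ brings the operator to the form $\p_X-p-y$ with $y\in\fu$. On the sum of the root spaces with $\alpha(p)\ne0$, the operator $\ad p$ is invertible and its inverse lowers the degree.

Let $y^c$ be the component of $y$ in these root spaces, and suppose that it has degree $\le-j$. Then $s=-(\ad p)^{-1}y^c$ has degree $\le-j-1$, and
\[
e^{-s}(\p_X-p-y)e^s=\p_X-p-(y-y^c)+\text{terms of degree}\le-j-1 .
\]
Iterating, we reach $y\in\fu_\fm$. Conjugation by the solution $c\in U_\fm(\R[[X]])$ of $c_X=yc$, $c(0)=I$, removes $y$.

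If $g$ and $ge^y$ are two dressings, then $y_X=[p,y]$, so $\p_Xy_\alpha=\alpha(p)y_\alpha$ for each root component. Comparing highest powers of $z$ gives $y_\alpha=0$ when $\alpha(p)\ne0$. Hence $y\in\fu_\fm$ and $y_X=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{invariants} for $\xi=p$]
A gauge transformation $n$ replaces $g$ by $ng$. Thus the double coset $Ng_0U_\fm$ depends only on the gauge class of the Lax operator. We claim that this is a bijection between gauge classes and double cosets, over every $\R$.

Given $g_0\in U(\R)$, solve
\begin{equation}\label{ode}
g_X=-(gpg^{-1})_-\,g,\qquad g(0)=g_0,
\end{equation}
in Taylor series. Then $V(g_0)=(gpg^{-1})_+$ defines a Lax operator with dressing $g$.

Conversely, suppose that two Lax operators give the same double coset. After changing the dressings and applying gauge transformations, we may assume that both dressings lie in $U'(\R[[X]])$ and have the same initial value. For such a dressing, $V-gpg^{-1}=g_Xg^{-1}$ lies in $\fu'$. Hence $V=(gpg^{-1})_+$ and $g$ solves \eqref{ode}, so the two operators coincide.

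It follows that $f\mapsto f(g_0)$ and $F\mapsto F(V(g_0))$ are mutually inverse homomorphisms between $\B_\fm$ and $\A_p$. By \eqref{ode}, they identify $\p_p$ with $\p_X$.

Finally, vary a dressing by $\delta g=-(R_h)_-g$. Since $\p_XR_h=[V,R_h]$, the matrix $V=g_Xg^{-1}+gpg^{-1}$ varies by
\[
\delta V=-\p_X(R_h)_--[(R_h)_-,V]=\p_X(R_h)_++[(R_h)_+,V]\in\fw .
\]
So \eqref{flows} is tangent to the space of Lax operators and corresponds to \eqref{univ}.
\end{proof}

\subsection{From matrix resolvents to tau-functions in a continuous direction}

The pairing $\langle\,,\rangle$ is invariant under conjugation, and $D$ is skew-symmetric for it. Since $Dn=0$ for $n\in N$, the function
\begin{equation}
\theta_h=\langle g^{-1}Dg,h\rangle,\qquad h\in\HH,
\end{equation}
belongs to $\B$.

\begin{proof}[Proof of the first statement of Lemma~\ref{taulemma}]
From \eqref{univ} we get $\p_{h'}(g^{-1}Dg)=-g^{-1}D(R_{h'})_-\,g$. Therefore
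\begin{equation}\label{dtheta}
\p_{h'}\theta_h=\langle(R_{h'})_-,DR_h\rangle=\Omega_{h,h'} .
\end{equation}
On the other hand, $\Omega_{h',h}=-\langle(R_{h'})_+,DR_h\rangle$. Hence
\[
\Omega_{h,h'}-\Omega_{h',h}=\langle R_{h'},DR_h\rangle=\bigl\langle h',\,z\p_zh+[\rho+g^{-1}Dg,h]\bigr\rangle=0,
\]
because $h$ and $h'$ commute and have positive degree. The symmetry of $\p_{h''}\Omega_{h,h'}$ now follows from \eqref{dtheta} and Lemma~\ref{commute}.
\end{proof}

\section{Matrix resolvents and tau-functions for the lattice hierarchies}\label{sec3}

In this section $\fm=\fm(\gamma)$.

\subsection{Matrix resolvents in a lattice direction}

\begin{proof}[Proof of Lemma~\ref{dress}.2]
Decompose $\fu=\fu^>\oplus\fu_\fm\oplus\fu^<$ according to the sign of $\alpha(\nu)$. Put
\[
U^{(k)}=U\cap\gamma^{-k}U\gamma^k=\exp\{y\in\fu\mid \deg y_\alpha<-k\alpha(\nu)\ \text{for all }\alpha\}.
\]
As $k$ goes from $0$ to $+\infty$, these groups decrease to $U^{(+\infty)}=\exp(\fu_\fm\oplus\fu^<)$. As $k$ goes to $-\infty$, they decrease to $U^{(-\infty)}=\exp(\fu_\fm\oplus\fu^>)$. By \eqref{factor},
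\begin{equation}\label{transv}
U=U^{(+\infty)}U^{(-\infty)},\qquad U^{(+\infty)}\cap U^{(-\infty)}=U_\fm .
\end{equation}

For $k\ge0$, let $S_k$ be the set of $g_0\in U$ for which the elements $g_1,\dots,g_k$ defined by $g_{j+1}=A_jg_j\gamma^{-1}$ lie in $U$. Replacing $g_0$ by $g_0u$ replaces $g_j$ by $g_j\gamma^ju\gamma^{-j}$. So if $S_k$ is nonempty, it is a coset of $U^{(k)}$, and $g_k$ can be multiplied on the right by any element of $\gamma^kU^{(k)}\gamma^{-k}=U^{(-k)}$.

Write $A_k=a\gamma b$ with $a,b\in U$. By \eqref{transv} we have $U=U^{(1)}U^{(-k)}$, so we can arrange $bg_k\in U^{(1)}$. Then $g_{k+1}=a\gamma bg_k\gamma^{-1}\in U$. By induction, every $S_k$ is nonempty.

By \eqref{factor} we can write $S_k=s_kU^{(k)}$ with $s_k\in\exp\fu^>$. Since $S_{k+1}\subset S_k$, we have $s_k^{-1}s_{k+1}=I+O(z^{-k-1})$. Hence the $s_k$ converge, and $\bigcap_kS_k$ is a coset of $U^{(+\infty)}$.

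Apply the same argument to $\gamma^{-1}$ and the sequence $A_{-1}^{-1},A_{-2}^{-1},\dots$. It shows that the $g_0$ for which all $g_k$ with $k\le0$ lie in $U$ form a coset of $U^{(-\infty)}$. By \eqref{transv}, the two cosets meet in exactly one coset of $U_\fm$.
\end{proof}

To describe which $g_0$ occur, put
\[
\E=\R((z^{-1}))^d,\qquad \E_+=\R[z]^d,\qquad \E_-=z^{-1}\R[[z^{-1}]]^d,
\]
and let $\pi$ be the projection onto $\E_-$ along $\E_+$. Given $k\in\Z$, choose $l\ge0$ with $z^{-l}\E_-\subset\hat\gamma^{-k}\E_-$. For $g\in U$ the matrix $\hat g$ preserves $z^{-l}\E_-$, so $\pi\hat g$ induces a map
\begin{equation}
\varphi_g:\ \hat\gamma^{-k}\E_-/z^{-l}\E_-\longrightarrow\E_-/z^{-l}\E_- .
\end{equation}
Since $U\gamma U$ meets $\Gamma$, the determinant of $\gamma$ is constant. The two modules are therefore free of the same finite rank. Using bases defined over $\C$, we set $\Delta_k(g)=\det\varphi_g$.

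\begin{lemma}\label{bigcell}
We have $\Delta_k\in\B_\fm$. Moreover, $g\gamma^{-k}\in\Gamma U'$ if and only if $\Delta_k(g)$ is invertible.
\end{lemma}
\begin{proof}
Left multiplication by $N$ and right multiplication by $U_\fm$ compose $\varphi_g$ with unipotent automorphisms of its target and its source, respectively. This proves the first statement.

Put $x=\hat g\hat\gamma^{-k}$. The map $\varphi_g$ is invertible if and only if $\E=x^{-1}\E_+\oplus\E_-$, and this clearly holds when $g\gamma^{-k}\in\Gamma U'$. Conversely, assume that it holds. There is then a unique matrix $w=I+O(z^{-1})$ whose columns lie in $x^{-1}\E_+$. Both $w\E_+$ and $x^{-1}\E_+$ are complementary to $\E_-$, and the first is contained in the second. So they are equal, and $xw\in GL_d(\R[z])$.

It remains to see that the factors lie in the twisted loop group. As $G$ is reductive, it is the stabilizer of a vector $v$ in some representation of $GL_d$. The vector $(xw)^{-1}v=w^{-1}v$ is polynomial in $z$ and equals $v+O(z^{-1})$. Hence it equals $v$, and $w$ takes values in $G$. The twisting condition passes from $x$ to its factors by the uniqueness of the factorization.
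\end{proof}

\begin{proof}[Proof of Proposition~\ref{invariants} for $\xi=\gamma$]
A dressing satisfies $g_0\gamma^{-k}\in\Gamma g_k$, so all $\Delta_k(g_0)$ are invertible. In particular $\Delta_k\ne0$, because $\OO_\gamma(\C)$ is nonempty.

Conversely, let all $\Delta_k(g_0)$ be invertible. For $k\ne0$ write $g_0\gamma^{-k}=B_k^{-1}g_k$ with $B_k\in\Gamma$ and $g_k\in U'$, and put $B_0=I$. Then
\[
A_k=B_{k+1}B_k^{-1}=g_{k+1}\gamma g_k^{-1}
\]
defines a Lax operator with dressing $(g_k)$. For any dressing, the cosets $Ng_k=\Gamma g_0\gamma^{-k}\cap U$ are determined by $Ng_0$. So two Lax operators are gauge equivalent exactly when they give the same double coset $Ng_0U_\fm$. As in Section~\ref{sec2}, $\A_\gamma$ is therefore the algebra of $N\times U_\fm$-invariants in $\C[U][\Delta^{-1}]$. Since the $\Delta_k$ are invariant, this algebra is $\B_\fm[\Delta^{-1}]$.

For any $h\in\HH$, vary a dressing by $\delta g=-(R_h)_-g$ at all sites. Since $\T(R_h)A=AR_h$, we get
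\[
\delta A=-\T\bigl((R_h)_-\bigr)A+A(R_h)_-=\T\bigl((R_h)_+\bigr)A-A(R_h)_+ .
\]
This is tangent to $\Gamma$. Thus the varied sequence is again the dressing of a Lax operator, and \eqref{flows} corresponds to \eqref{univ}.
\end{proof}

The formula $(\T f)(g_0)=f(g_1)$ extends the shift to an automorphism of $\B[\Delta^{-1}]$. By the last step of the proof, it commutes with $\p_h$ for all $h\in\HH$. By Lemma~\ref{dress},
\begin{equation}\label{normal}
(\T f)(g_0u)=f(g_1\gamma u\gamma^{-1}),\qquad u\in U_\fm .
\end{equation}

\subsection{From matrix resolvents to tau-functions in a lattice direction}

\begin{proof}[Proof of \eqref{taudisc}]
By \eqref{dtheta}, the first identity follows from
\begin{equation}\label{first}
\p_h\log\Delta_k=m(\T^k-1)\theta_h .
\end{equation}
Write $g=g_0$ and $g_k=Bg\gamma^{-k}$ with $B\in\Gamma$. We show that both sides equal $m\langle B^{-1}DB,R_h\rangle$. We have
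\[
g_k^{-1}Dg_k=\Ad_{\gamma^k}\bigl(g^{-1}(B^{-1}DB)g+g^{-1}Dg\bigr)-k\nu+\Ad_{\gamma^k}\rho-\rho .
\]
Pair this with $h$, which has positive degree and commutes with $\gamma$. The result is $(\T^k-1)\theta_h=\langle B^{-1}DB,R_h\rangle$.

For the left-hand side, conjugate all matrices by $z^\rho$ and omit the hats. Put $Y=(R_h)_-$, so that $\p_h\varphi_g=-\pi Yg$. The map $g\varphi_g^{-1}$ sends $v\in\E_-$ to the element of $g\gamma^{-k}\E_-=B^{-1}\E_-$ whose projection is $v$. That element is $v-B^{-1}(1-\pi)Bv$. Since $Y$ acts nilpotently on $\E_-/z^{-l}\E_-$, we obtain
\[
\p_h\log\Delta_k=\tr_{\E_-/z^{-l}\E_-}\bigl(\pi YB^{-1}(1-\pi)B\bigr).
\]
The polynomial $B$ has degree at most $l$. Writing $[\,\cdot\,]_j$ for the coefficient of $z^j$ and computing the trace in the monomial basis, we find
\[
\p_h\log\Delta_k=\sum_{j>0}j\tr\bigl([YB^{-1}]_{-j}[B]_j\bigr)=m\langle Y,B^{-1}DB\rangle=m\langle R_h,B^{-1}DB\rangle .
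\]
The last equality holds because $B^{-1}DB$ has positive $D$-degree. This proves \eqref{first}.

By \eqref{first}, the quotient $\Delta_{k+1}/(\Delta_k\T^k\Delta_1)$ is annihilated by every $\p_h$. It lies in $\Frac\B_\fm=\Frac\A_p$ for $p=\nu z^m$. A rational differential function annihilated by $\p_X$ is a complex number. Also $\Delta_0$ is constant, since $\varphi_g$ is unipotent for $k=0$. Rescaling the $\Delta_k$ completes the proof of Lemma~\ref{taulemma}.
\end{proof}

\section{The relations between the continuous and the lattice hierarchies}\label{sec4}

Let $U_j$ be the normal subgroup of $U$ consisting of the elements $I+O(z^{-j})$. The next lemma shows that the gauge group is too small to hide the difference between two Levi subalgebras.

\begin{lemma}\label{separate}
Let $\fm,\fm'$ be $\sigma$-stable Levi subalgebras containing $\fh$, with $\fm'\not\subset\fm$. For every $j\ge1$, some element of $\B_\fm$ is not invariant under right multiplication by $U_{\fm'}\cap U_j$.
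\end{lemma}
\begin{proof}
By \eqref{factor}, $Z_l=U/U_\fm U_l$ is a finite-dimensional affine space, and $\C[Z_l]^N\subset\B_\fm$. By Rosenlicht's theorem, $\C(Z_l)^N$ has transcendence degree at least $\dim Z_l-\dim N$. It is the fraction field of $\C[Z_l]^N$ because $N$ is unipotent; see \cite{PV94} for both facts. So at a general point $gU_\fm U_l$, the common kernel of the differentials of the polynomial invariants has dimension at most $\dim N$.

Consider the curves $s\mapsto ge^{sy}$ with $y\in\fu_{\fm'}$ of degree $\le-j$. Some root of $\fm'$ is not a root of $\fm$, so the dimension of the span of their tangent vectors in $Z_l$ tends to infinity with $l$. For large $l$ it exceeds $\dim N$, and some invariant is nonconstant along one of these curves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
By Proposition~\ref{invariants}, $\Frac\A_\xi=\Frac\B_{\fm(\xi)}$. If $\fm(\xi)\subset\fm(\eta)$, then $\B_{\fm(\eta)}\subset\B_{\fm(\xi)}$. Otherwise Lemma~\ref{separate} gives an element of $\B_{\fm(\eta)}$ that is not $U_{\fm(\xi)}$-invariant, and so does not lie in $\Frac\A_\xi$. This proves \eqref{criterion}.

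Now let $\fm(p)\subset\fm(\gamma)$. Then $\Delta_k\in\B_{\fm(\gamma)}\subset\A_p$ and $\A_\gamma\subset\A_p[\Delta^{-1}]$. The element $\gamma$ normalizes $U_{\fm(p)}$, so by \eqref{normal} the shift and its inverse preserve $\A_p[\Delta^{-1}]$. This proves part 1.

A solution on which the $\Delta_k$ are invertible extends to $\A_p[\Delta^{-1}]$ and restricts to $\A_\gamma$. By \eqref{taudisc}, the functions $\tau_k=\Delta_k^{1/m}\tau$ satisfy
\[
\p_h\p_{h'}\log\tau_k=\T^k\Omega_{h,h'}\quad(h,h'\in\HH_p),\qquad (\tau_{k+1}/\tau_k)^m=\T^k\Delta_1 .
\]
Hence they form a lattice tau-function, and $\tau_k$ is a tau-function of the continuous solution obtained by composing with $\T^k$. The power series solution with a given initial Lax operator $\T-A$ is
\[
f\longmapsto\Bigl(\exp\bigl(\textstyle\sum_it_i\p_{h_i}\bigr)f\Bigr)(g_0),
\]
where $g$ is a dressing of $\T-A$. Extend the basis $h_i$ of $\HH_\gamma$ to a basis of $\HH_p$. The same formula then defines a solution on $\A_p[\Delta^{-1}]$, which gives back the lattice solution when the additional times vanish. This proves part 2.

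Part 3 follows from \eqref{iso}, since the formulas \eqref{univ} and \eqref{Omega} do not depend on the direction.

For part 4, take finitely many elements of $\Frac\A_p$. They depend on finitely many coefficients of $g$, so they are right $U_j$-invariant for some $j$. Let $F$ be the subfield of $\Frac\B$ fixed by $U_{\fm(\gamma)}\cap U_j$. It contains these elements and $\A_\gamma$. It is stable under $\T^{\pm1}$ by \eqref{normal}, because $\gamma$ normalizes $U_{\fm(\gamma)}\cap U_j$. By Lemma~\ref{separate}, it does not contain $\A_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Write $\fm=\fm(\gamma)$, and let $(g_k)$ be a dressing of the sequence $(\T^kA)$. Then $(\T^{-1}g_{k+1})$ is another dressing. By Lemma~\ref{dress}, the element $g=g_0$ satisfies
\begin{equation}\label{frame}
\T(g)^{-1}Ag=\gamma b,\qquad b\in U_\fm(\R).
\end{equation}
Conversely, any $g\in U(\R)$ satisfying \eqref{frame} is the initial value of a dressing of the form $\T^k(g)c_k$ with $c_k\in U_\fm$. So these $g$ form one coset of $U_\fm(\R)$, and all $\Delta_k(g)$ are invertible.

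Replace $g$ by $ge^s$, where $s\in\fu_\fm$ has degree $\le-j$. The terms of $\log b$ of degree $>-j$ do not change, and its term of degree $-j$ changes by the term of degree $-j$ in $s-\Ad_\gamma^{-1}\T(s)$. On a root space of $\fm$, the operator $1-\Ad_\gamma^{-1}\T$ equals $1-\alpha(\gamma_0)^{-1}\T$, which is bijective. The operator also commutes with the twisting. We can therefore remove the root components of $\log b$ degree by degree, and reach $b\in U_\fh$.

Suppose that $g$ and $ge^s$ both have this property. By \eqref{factor} we may assume, up to a right factor in $U_\fh$, that $s$ has no $\fh$-component. The leading term of $s$ is then annihilated by the operator above, so $s=0$. This proves uniqueness.

Now assume \eqref{full}. Since $V_i-R_{h_i}\in\fu$, we can write
\begin{equation}\label{diagflow}
g^{-1}(\p_i-V_i)g=\p_i-h_i+y,\qquad y\in\fu(\R).
\end{equation}
In this gauge \eqref{full} becomes $b^{-1}\p_ib=y-\Ad_{\gamma b}^{-1}\T(y)$. The left-hand side is $\fh$-valued. Hence, for every root $\alpha$,
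\[
\T(y_\alpha)=\alpha(\gamma_0)\,z^{\alpha(\nu)}\bigl(1+O(z^{-1})\bigr)y_\alpha .
\]
If $\alpha(\nu)\neq0$, comparing degrees gives $y_\alpha=0$. If $\alpha(\nu)=0$, the leading coefficient of $y_\alpha$ is annihilated by $\T-\alpha(\gamma_0)$, so again $y_\alpha=0$. Thus
\[
\p_ig=-(R_{h_i})_-\,g+\bigl(V_i-(R_{h_i})_+\bigr)g+gy,\qquad y\in\fu_\fh(\R).
\]
The last two terms are tangent to the orbit of $N\times U_\fh$. It follows that evaluation at $g$ is a homomorphism $\B_\fh\to\R$ that takes $\p_{h_i}$ to $\p_i$.

Its restriction to $\A_p\subset\B_\fh$ is a solution of the hierarchy in the direction $p$. By \eqref{diagflow}, the Taylor expansion of the operator $\sum c_i(\p_i-V_i)$ along $\sum c_i\p_i$ has a dressing with initial value $g$. So this solution consists of the gauge invariants of that operator. The tau-structures of both solutions are the values at $g$ of the same functions \eqref{Omega}, which proves the last statement.
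\end{proof}

\begin{remark}\label{equiv}
In \cite{FYZ} the function $q=\T(\tau)/\tau$ need not be a power series in $\epsilon$. It has to be adjoined to the ring $\R_0$ of such series, and the following variant covers this. Let a $\sigma$-invariant one-parameter subgroup of $H$ that centralizes $\fm$ act on $\R$, commuting with $\T$ and the $\p_i$, with ring of invariants $\R_0$. Call a matrix {\it equivariant} if the action on its coefficients agrees with conjugation. Suppose that $A$ and the $V_i$ are equivariant, and require the same of $g$.

Then nonresonance is needed only on $\R_0$. Indeed, by \eqref{factor} the coset of solutions of \eqref{frame} has a unique representative in $\exp(\fu^>\oplus\fu^<)$, which is therefore equivariant. The proof applies nonresonance only to $\fm$-components of equivariant matrices, and these have coefficients in $\R_0$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{corM}]
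Take $G=GL_{M+1}$, $m=M$, $\rho=\diag(0,1,\dots,M-1,0)$ and $\sigma=\Ad\zeta^{-\rho}$. We write all matrices in the form $\hat g$. They are then Laurent series in $\lambda=z^M$, with $D=M\lambda\p_\lambda$ and $\deg(\lambda^ke_{i,j})=kM+\rho_j-\rho_i$. Put
\[
\Lambda=\sum_{i=1}^{M-1}e_{i,i+1}+\lambda e_{M,1},\qquad p=\Lambda,\qquad \gamma=\Lambda+\lambda^{-1}e_{M+1,M+1},
\]
and let $H$ be the centralizer of $\Lambda|_{\lambda=1}$. The space $\HH$ is spanned by $\Lambda^j$ and $\lambda^jI$, $j\ge1$, and the latter give trivial flows. We have $\fm(p)=\fh$, $\fm(\gamma)=\mathfrak{gl}_M\oplus\mathfrak{gl}_1$ and $\kappa(p)=\kappa(\gamma)=M+1$. On the roots of $\fm(\gamma)$, the values $\alpha(\gamma_0)$ are $M$th roots of unity different from $1$.

\smallskip
{\it Canonical forms.} Both $V-\Lambda$ and $A-\Lambda$ are constant matrices of degree $\le0$. The first and last rows of any $n\in N$ are those of $I$. Exactly one gauge transformation turns the first $M-1$ rows of the Lax matrix into those of $\Lambda$. Its rows are determined by $n_{i+1}=\p_Xn_i+n_iV$, resp.\ $n_{i+1}=\T(n_i)A$, for $i<M$.

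Modulo $\fn$, the matrix $V-\Lambda$ is a commutator $[y,\Lambda]$ with $y$ of degree $-1$. So $\tr(V-\Lambda)=V_{M+1,M+1}=0$, and by Lemma~\ref{cells} there are no other conditions. For $A$ in the chosen gauge, the identity $\det A=\det\gamma$ forces $A_{M+1,M+1}=0$ and $A_{M,M+1}A_{M+1,1}=-1$. The canonical forms are therefore
\begin{equation}\label{canon}
\begin{aligned}
V&=\Lambda-\sum_{j=0}^{M-2}v_je_{M,j+1}-q\,e_{M,M+1}+r\,e_{M+1,1},\\
A&=\Lambda-\sum_{j=0}^{M-1}u_je_{M,j+1}-q\,e_{M,M+1}+q^{-1}e_{M+1,1}.
\end{aligned}
\end{equation}
Every such $A$ lies in $\OO_\gamma$. Indeed, if $B$ is its upper left $M\times M$ block, its block Gauss decomposition has the diagonal factor $\diag(B,(\lambda-u_0)^{-1})\in\gamma U$ and unipotent factors in $U$. Hence $\gamma$ is a lattice direction, $\A_p$ is the algebra of differential polynomials in $q,r,v_j$, and $\A_\gamma=\C[\T^kq^{\pm1},\T^ku_j\mid k\in\Z,\ 0\le j<M]$.

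\smallskip
{\it Scalar equations.} Let $\psi$ and $\chi$ be the first and last rows of $\Psi=g\gamma^k\exp(\sum t_j\Lambda^j)$, which are gauge invariant. By \eqref{canon},
\begin{equation}\label{wave}
\p_X\chi=r\psi,\quad \T\chi=q^{-1}\psi,\quad
\lambda\psi-q\chi=\p_X^M\psi+\sum_{j=0}^{M-2}v_j\p_X^j\psi=\T^M\psi+\sum_{j=0}^{M-1}u_j\T^j\psi .
\end{equation}
After removing the factor $\lambda^{-k}$, the last entries of $\psi$ and $\chi$ are $O(\lambda^{-1})$ and $1+O(\lambda^{-1})$. In both forms \eqref{canon}, $q$ is thus the coefficient of $\lambda^{-1}$ in the last entry of $\psi$, so the two functions called $q$ agree. For $\mathbf v=(1,z,\dots,z^{M-1},0)^T$ we have
\[
\psi\mathbf v=\bigl(1+O(z^{-1})\bigr)z^ke^{\sum t_jz^j},\qquad \chi\mathbf v=O(z^{-1})\,\psi\mathbf v .
\]
Comparing leading terms in \eqref{wave} gives $r=1/\T^{-1}(q)$. Moreover, $\psi\mathbf v$ is a wave function of both operators \eqref{twoL}, with $u_{-1}=q/\T^{-1}(q)$.

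The row $\p\psi/\p t_j$ is a combination of the rows of $\Psi$ with coefficients polynomial in $\lambda$. By \eqref{wave}, it is a $\lambda$-independent combination of the $\lambda^i\chi$ and the $\p_X^i\psi$ (or the $\T^i\psi$), $i\ge0$. Its last entry shows that no $\lambda^i\chi$ occurs. Applying it to $\mathbf v$ then gives $\p\psi/\p t_j=(L^{j/M})_+\psi$ for either operator. So the flows of $\Lambda^j$ are \eqref{scalar}, supplemented by the equation for $q$ read off from the last entry. On the lattice this equation says that $\p\log q/\p t_j$ is the coefficient of $\T^0$ in $L^{j/M}$, which holds for $q=\T(\tau)/\tau$ \cite{C06,FYZ}.

Put $R_a=g\Lambda^ag^{-1}$, $1\le a\le M$. For $h=\Lambda^{a+iM}$ and $h'=\Lambda^{b+jM}$, the function \eqref{Omega} is the coefficient of $\lambda^{-i-1}\mu^{-j-1}$ in
\[
\frac{\tr\bigl(R_a(\lambda)R_b(\mu)\bigr)}{(\lambda-\mu)^2},\qquad |\lambda|>|\mu| .
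\]
This is the tau-structure of \cite{FYZ}. Part 1 follows from Theorem~\ref{main2} and Remark~\ref{equiv}, with $\R=\R_0[q^{\pm1}]$ and the action rescaling $q$. Part 2 follows from Theorem~\ref{main1}, since $\fm(p)=\fm(\gamma)$ only for $M=1$.

\smallskip
{\it The vector NLS hierarchy.} The direction $\Lambda^M=\lambda\diag(I_M,0)$ has Levi subalgebra $\fm=\fm(\gamma)$. We have $U_\fm=N_\fm\ltimes(U_\fm\cap U')$, where $N_\fm$ is the lower unitriangular subgroup of $GL_M$. Apply Proposition~\ref{invariants} with loop variable $\lambda$, trivial $\sigma$ and $\rho$, and the diagonal torus. The dressing group for these data is our $U'$, and the flows and tau-structure for $h=\Lambda^{jM}$ are unchanged. So the invariants of $U_\fm\cap U'$ in $\B=\C[U']$ are the differential polynomials in the fields $a,b$ of \eqref{vnls}. The group $N_\fm$ acts on $U'\cong N\backslash U$ by conjugation. Part 3 now follows from Theorem~\ref{main1}.3.
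\end{proof}

\begin{example}
Let $M=2$, and let $\phi_1,\phi_2,\chi$ be the rows of $\Psi$ in the gauge \eqref{vnls}. Then
\[
\phi_i'=\lambda\phi_i-a_i\chi,\qquad \chi'=b_1\phi_1+b_2\phi_2 .
\]
We have $\psi=\phi_1$. The last entry of $\T\psi$ is $\lambda^{-k}O(\lambda^{-2})$, so $\T\psi=\phi_2-(a_2/a_1)\phi_1$. On the Toda side,
\[
\psi'=\lambda\psi-u_{-1}\T^{-1}\psi=\lambda\psi-q\chi,\qquad q'=u_0q,\qquad
\chi'=\frac{\T\psi+\T^{-1}(u_1)\psi}{\T^{-1}(q)} .
\]
Comparing the two sets of equations gives \eqref{M2}.
\end{example}

\begin{remark}\label{exist}
Let $G$ be simple and simply connected, and let $B_0$ be a Borel subgroup of $G^\sigma$. Then $\G(\C)$ is a union of Bruhat cells $BwB$ for the Iwahori subgroup $B=B_0U$, with $w$ in the affine Weyl group \cite{PR08}. Given a reduced word for $w$, the cell contains the corresponding product of nontrivial elements of the opposite simple root subgroups. These subgroups lie in $\Gamma$, and so does $B_0$, which normalizes $U$. Hence every $\gamma_0z^\nu\in\G(\C)$ is a lattice direction. For instance, any cocharacter $\mu$ of $H$ gives one:
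\begin{equation}\label{norm}
\gamma=\prod_{j=0}^{m-1}\sigma^{-j}\bigl((\zeta^jz)^\mu\bigr),\qquad \nu=\sum_{j=0}^{m-1}\sigma^j\mu .
\end{equation}
\end{remark}

\begin{example}
Let $G$ be simple and simply connected. Delete a node of its Dynkin diagram so that all remaining components have type $A$. Let $\sigma$ lift a Coxeter element of the remaining diagram, and take for $\mu$ in \eqref{norm} the deleted simple coroot. Then $\nu/m$ is the orthogonal projection of $\mu$ onto the line $\fh^\sigma$. On a component $A_{a-1}$, formula \eqref{norm} gives $\alpha(\gamma_0)=e^{2\pi ic(y-x)/a}$ for $\alpha=e_x-e_y$. Here $c\in\Z/a$ is the class of $\mu$ modulo the root lattice of the component. In the following cases $c$ is prime to $a$, so Theorem~\ref{main2} applies to formal series in $\epsilon$.

For $Sp_{2M}$ with $M$ odd and remaining diagram $A_{M-1}$, we have $\kappa(\gamma)=M+1$. The element $p=\Lambda$ of the loop algebra of $\mathfrak{gl}_M\subset\mathfrak{sp}_{2M}$ is regular and gives a continuous hierarchy with $2M$ fields. For $E_7$ with remaining diagram $A_6$, we have $\kappa(\gamma)=14$, and a regular homogeneous $p$ of degree $m/7$ gives $18$ fields. These pairs are direct analogues of \eqref{twoL}. The exact partners $p=\nu z^m$ of the two lattices have $M(M+1)$ and $84$ fields, respectively.

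Deleting the trivalent node of $D_l$ or $E_l$ gives a lattice hierarchy with $l+1$ fields, to which both theorems apply as well.
\end{example}

\appendix
\section{Proof of Lemma~\ref{cells}}\label{appA}

For either kind of direction, put
\[
\mathfrak s=\{y\in\fu\mid\deg y_\alpha<-\delta_\alpha\ \text{for all }\alpha\}.
\]
Let $\mathfrak r$ be its graded complement in $\fu$, formed by the root components $y_\alpha$ of degrees $-\delta_\alpha,\dots,-1$.

We first show that $\dim\mathfrak r=\kappa(\xi)$. Suppose that the $\sigma$-orbit of $\alpha$ has $l$ elements. The number $\delta_\alpha$ is constant on this orbit. The function $\alpha(p)$, resp.\ $\alpha(\gamma)$, is invariant under $z\mapsto\zeta^lz$, so $m/l$ divides $\delta_\alpha$. The automorphism $\sigma$ permutes the $l$ root spaces cyclically. They therefore contribute one dimension to $\tg$ in each degree from a certain residue class modulo $m/l$, and nothing in other degrees. So the orbit contributes $l\delta_\alpha/m$ to $\dim\mathfrak r$, and summing over the orbits gives $\kappa(\xi)$.

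For $\xi=p$ we have $\mathfrak s=\{y\in\fu\mid[y,p]\in\fu\}$. The algebra $\fu$ acts locally nilpotently on $\tg/\fu$, so $\exp\mathfrak s$ is the stabilizer in $U$ of the class of $p$. By \eqref{factor}, the map $y\mapsto\Ad_{e^y}p$ identifies $\mathfrak r$ with the orbit of this class. The linear map $\fw\to\tg/\fu$ is surjective with kernel $\fn$. Hence $\OO_p\cong\fn\times\mathfrak r$.

For $\xi=\gamma$ we have $\exp\mathfrak s=U\cap\gamma^{-1}U\gamma$. By \eqref{factor}, every element of $U\gamma U$ can be written uniquely as $nb\gamma e^y$ with $n\in N$, $b\in U'$ and $y\in\mathfrak r$. It lies in $\Gamma$ if and only if $e^{-y}\gamma^{-1}\in\Gamma b$. By Lemma~\ref{bigcell}, such a $b$ exists exactly when $\Delta_1(e^{-y})$ is invertible, and it is then unique. Hence
\[
\OO_\gamma\cong N\times\{y\in\mathfrak r\mid\Delta_1(e^{-y})\ne0\}.
\]
This space is nonempty by the definition of a lattice direction. \qed

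\begin{thebibliography}{99}

\bibitem{AHY} A.~Alexandrov, Z.~Huang, D.~Yang, Kontsevich-type matrix models for Gromov--Witten invariants of $\mathbb P^1$-orbifolds, arXiv:2612.24043.

\bibitem{ANPZ} H.~Aratyn, E.~Nissimov, S.~Pacheva, A.~H.~Zimerman, Reduction of Toda lattice hierarchy to generalized KdV hierarchies and two-matrix model, arXiv:hep-th/9407112.

\bibitem{BF01} D.~Ben-Zvi, E.~Frenkel, Spectral curves, opers and integrable systems, Publ. Math. IH\'ES {\bf 94} (2001), 87--159.

\bibitem{BK88} M.~J.~Bergvelt, A.~P.~E.~ten Kroode, $\tau$ functions and zero curvature equations of Toda--AKNS type, J. Math. Phys. {\bf 29} (1988), 1308--1320.

\bibitem{BK95} M.~J.~Bergvelt, A.~P.~E.~ten Kroode, Partitions, vertex operator constructions and multi-component KP equations, Pacific J. Math. {\bf 171} (1995), 23--88.

\bibitem{BDY21} M.~Bertola, B.~Dubrovin, D.~Yang, Simple Lie algebras, Drinfeld--Sokolov hierarchies, and multi-point correlation functions, Mosc. Math. J. {\bf 21} (2021), 233--270.

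\bibitem{CW15} M.~Cafasso, C.-Z.~Wu, Tau functions and the limit of block Toeplitz determinants, arXiv:1404.5149.

\bibitem{C06} G.~Carlet, The extended bigraded Toda hierarchy, J. Phys. A {\bf 39} (2006), 9411--9435.

\bibitem{CDZ04} G.~Carlet, B.~Dubrovin, Y.~Zhang, The extended Toda hierarchy, Mosc. Math. J. {\bf 4} (2004), 313--332.

\bibitem{CLPS} G.~Carlet, J.~van de Leur, H.~Posthuma, S.~Shadrin, Enumeration of hypermaps and Hirota equations for extended rationally constrained KP, arXiv:2211.12259.

\bibitem{CLS} G.~Carlet, J.~van de Leur, S.~Shadrin, Hirota equations and reduced multi-component KP integrability of total descendant potential, arXiv:2612.47417.

\bibitem{C92} Y.~Cheng, Constraints of the Kadomtsev--Petviashvili hierarchy, J. Math. Phys. {\bf 33} (1992), 3774--3782.

\bibitem{GHM} M.~F.~de Groot, T.~J.~Hollowood, J.~L.~Miramontes, Generalized Drinfel'd--Sokolov hierarchies, Comm. Math. Phys. {\bf 145} (1992), 57--84.

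\bibitem{DS85} V.~G.~Drinfeld, V.~V.~Sokolov, Lie algebras and equations of Korteweg--de Vries type, J. Soviet Math. {\bf 30} (1985), 1975--2036.

\bibitem{DY17} B.~Dubrovin, D.~Yang, Generating series for GUE correlators, Lett. Math. Phys. {\bf 107} (2017), 1971--2012.

\bibitem{EFe95} B.~Enriquez, B.~Feigin, Integrals of motion of the classical lattice sine-Gordon system, Theoret. and Math. Phys. {\bf 103} (1995).

\bibitem{EF97} B.~Enriquez, E.~Frenkel, Equivalence of two approaches to the mKdV hierarchies, arXiv:q-alg/9606004.

\bibitem{FF95} B.~Feigin, E.~Frenkel, Kac--Moody groups and integrability of soliton equations, Invent. Math. {\bf 120} (1995), 379--408.

\bibitem{FY22} A.~Fu, D.~Yang, The matrix-resolvent method to tau-functions for the nonlinear Schr\"odinger hierarchy, J. Geom. Phys. {\bf 179} (2022), 104592.

\bibitem{FYZ} A.~Fu, D.~Yang, D.~Zuo, The constrained KP hierarchy and the bigraded Toda hierarchy of $(M,1)$-type, arXiv:2306.09115.

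\bibitem{KP85} V.~G.~Kac, D.~H.~Peterson, 112 constructions of the basic representation of the loop group of $E_8$, in: Symposium on Anomalies, Geometry, Topology, World Scientific, 1985, 276--298.

\bibitem{LWZ} S.-Q.~Liu, Z.~Wang, Y.~Zhang, Variational bihamiltonian cohomologies and integrable hierarchies III: linear reciprocal transformations, arXiv:2305.10851.

\bibitem{PR08} G.~Pappas, M.~Rapoport, Twisted loop groups and their affine flag varieties, Adv. Math. {\bf 219} (2008), 118--198.

\bibitem{PV94} V.~L.~Popov, E.~B.~Vinberg, Invariant theory, in: Algebraic Geometry IV, Encyclopaedia Math. Sci. {\bf 55}, Springer, 1994.

\bibitem{SW85} G.~Segal, G.~Wilson, Loop groups and equations of KdV type, Publ. Math. IH\'ES {\bf 61} (1985), 5--65.

\end{thebibliography}

\end{document}
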